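\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\Uq}{U_q(\widehat{\mathfrak g})}
\newcommand{\Y}{\mathcal Y}
\newcommand{\OO}{\mathcal O}
\newcommand{\CC}{\mathcal C}
\newcommand{\al}{\alpha}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\si}{\sigma}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{Twisted $q$--opers and non-simply laced quantum affine algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction.}

\subsection{}
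In \cite{FRS,SS} the Drinfeld--Sokolov reduction was extended from
differential to $q$--difference operators. The resulting objects, now called
$q$--opers, are $q$--connections with values in a Coxeter Bruhat cell of a
simple group, taken modulo unipotent gauge transformations. When the Lie
algebra $\g$ of this group is simply laced, two theorems tie $q$--opers to
the quantum affine algebra $\Uq$.

The first says that the canonical coordinates of a Miura $q$--oper are the
$q$--characters of the fundamental representations of $\Uq$. It was
conjectured by E.~Frenkel and N.~Reshetikhin \cite{FR} and proved by
L.~Francone and B.~Leclerc \cite{FL}. The second says that, under
nondegeneracy assumptions, Miura $q$--opers which are gauge equivalent to a
constant connection correspond to solutions of the Bethe ansatz equations of
the XXZ model of $\Uq$. It is due to E.~Frenkel, P.~Koroteev, D.~Sage and
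A.~Zeitlin \cite{FKSZ}; see also \cite{MV,ESV,KZ}.

\subsection{}
Both statements fail when $\g$ is not simply laced. The XXZ model is governed
by the $QQ$--system \cite{MRV,FH2}
\begin{equation}\label{QQ}
Q_i(zq_i)\wt Q_i(zq_i^{-1})-\kappa_i\,Q_i(zq_i^{-1})\wt Q_i(zq_i)
=P_i(z)\,\Pi_i(z),
\end{equation}
\begin{equation}\label{Pi}
\Pi_i(z)=\prod_{j\neq i}\ \prod_{s=0}^{-C_{ij}-1}Q_j(zq^{C_{ij}+1+2s}).
\end{equation}
Here $(C_{ij})$ is the Cartan matrix, the $P_i$ are Drinfeld polynomials, and
the step $q_i$ depends on the length of the $i$th simple root. The
$q$--opers of \cite{FKSZ} produce a different system, in which all steps are
equal and each inner product in \eqref{Pi} is replaced by a power of a single
shift of $Q_j$. In \cite{FHR} that system was attributed to a new, ``folded''
integrable model.

This left open the problem of finding the opers which belong to $\Uq$ itself
for $\g$ of type $B_n$, $C_n$, $F_4$ or $G_2$. The answer was expected to
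involve the twisted affine algebra Langlands dual to $\widehat\g$, as in the
ODE/IM correspondence \cite{MRV,FH2}. For $C_n$ a scalar difference operator
was found in \cite{KOSY}. In the recent paper \cite{FH3} the interpretation of
Baxter's relations by $q$--opers is still confined to simply laced $\g$, and
for the other types a symmetry under a larger, simply laced Lie algebra is
conjectured.

\subsection{}
In this paper we solve this problem for all non-simply laced $\g$. Let $G$ be
the simply connected group of type $A_{2n-1}$, $D_{n+1}$, $E_6$ or $D_4$,
according as $\g$ is of type $B_n$, $C_n$, $F_4$ or $G_2$. Let $\si$ be its
diagram automorphism of order $2$, $2$, $2$ or $3$. A \emph{twisted
$q$--oper} is a function $\Ga(z)$ with values in the Bruhat cell of a
twisted Coxeter element, modulo the unipotent gauge transformations
\[
\Ga(z)\longmapsto \si\bigl(u(zq^2)\bigr)\,\Ga(z)\,u(z)^{-1}.
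\]
The two steps $q_i$ in \eqref{QQ} arise because a simple root of $G$ returns
to itself only after running through its $\si$--orbit.

Such an oper has $n=\operatorname{rank}\g$ canonical coordinates
(Theorem~\ref{canon}). We prove that for a Miura oper they are exactly the
fundamental $q$--characters of $\Uq$. More generally, the $q$--character of
every Kirillov--Reshetikhin module is a generalized minor of the parallel
transport (Theorem~\ref{miura}). As a consequence, each Baxter function $Q_i$
obeys a linear difference equation of finite order whose coefficients are
$q$--characters.

We then show that polynomial trivializations of twisted $q$--opers give
solutions of \eqref{QQ}, and that the nondegenerate ones are in bijection with
the nondegenerate solutions of the XXZ Bethe ansatz equations of $\Uq$
(Theorem~\ref{bethe} and Corollary~\ref{bij}). In \cite{FKSZ} the
trivialization is built by B\"acklund transformations, under a further
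genericity assumption. Our argument is local and does not need it. We do not
discuss the Poisson structure on twisted $q$--opers or the completeness of the
Bethe ansatz.

\subsection{}
Several ingredients come from earlier work. The group $G$ and its twisted
Coxeter elements are known to control the combinatorics of $\Uq$--modules
\cite{FO}. Kirillov--Reshetikhin modules are known to correspond to
generalized minors under isomorphisms of Grothendieck rings \cite{FHOO,KKOP};
Theorem~\ref{miura} computes their $q$--characters as explicit minors.
Theorem~\ref{canon} is a form of the cross section theorem of X.~He and
G.~Lusztig \cite{HL}. We include a short proof because we need its
intermediate steps.

The proof of Theorem~\ref{miura} uses the principle that a factorized
difference operator commutes with screening currents up to a total difference
\cite{FF,AKOS}. It also uses the expansion of minors into trails \cite{BZ}.
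The uniqueness of the dominant trail is similar to the uniqueness of positive
subexpressions in \cite{MR}.

\subsection{}
Sect.~2 collects the facts on $q$--characters that we use, and Sect.~3
describes the twisted Coxeter word. Twisted $q$--opers and their minors are
introduced in Sect.~4. The Miura transformation is computed in Sect.~5, and
the Bethe ansatz equations are treated in Sect.~6.

\section{$q$--characters and screening operators.}

Throughout, $q\in\C^\times$ is not a root of unity, and $\g$ is a non-simply
laced simple Lie algebra of rank $n$ with lacing number $r\in\{2,3\}$. We
number the vertices of its Dynkin diagram consecutively, \emph{with the long
roots first}. Put $d_i=r$ for the long roots, $d_i=1$ for the short ones, and
$q_i=q^{d_i}$. The matrix $(d_iC_{ij})$ is symmetric.

Let $\Rep\Uq$ be the complexified Grothendieck ring of finite-dimensional
modules of type $1$. It is the polynomial ring in the classes of the
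fundamental modules. The $q$--character \cite{FR} is an injective homomorphism
\[
\chi_q:\Rep\Uq\longrightarrow
\Y=\C[Y_{i,a}^{\pm1}]_{1\le i\le n,\ a\in\C^\times}.
\]
A monomial is called dominant if it has no negative exponents. The monomials
\begin{equation}\label{Aia}
A_{i,a}=Y_{i,aq_i^{-1}}Y_{i,aq_i}
\prod_{j\neq i}\ \prod_{s=0}^{-C_{ji}-1}Y_{j,aq^{C_{ji}+1+2s}}^{-1}
\end{equation}
are algebraically independent.

Let $\Y_i$ be the $\Y$--module with generators $S_{i,a}$, $a\in\C^\times$,
and relations $S_{i,aq_i^2}=A_{i,aq_i}S_{i,a}$. The screening operator
$\mathbf S_i:\Y\to\Y_i$ is the derivation such that
$\mathbf S_i(Y_{j,a})=\delta_{ij}Y_{i,a}S_{i,a}$.

The Kirillov--Reshetikhin module $W^{(i)}_{m,a}$ is the simple module with
highest monomial $Y_{i,a}Y_{i,aq_i^2}\cdots Y_{i,aq_i^{2m-2}}$. The modules
with $m=1$ are the fundamental ones. We will use three known results.

\begin{itemize}
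\item[(Q1)] The image of $\chi_q$ is $\bigcap_i\ker\mathbf S_i$
\cite[Theorem 5.1]{FM}.
\item[(Q2)] The $q$--character of a simple module equals its highest monomial
times a polynomial in the $A_{j,b}^{-1}$ with constant term $1$
\cite[Theorem 4.1]{FM}. Hence every nonzero element of the image of $\chi_q$
contains a dominant monomial.
\item[(Q3)] The highest monomial is the only dominant monomial of
$\chi_q(W^{(i)}_{m,a})$ \cite{H}.
\end{itemize}

\section{The twisted Coxeter word.}

\subsection{The group $G$.}
Let $G$ be the simply connected complex group in the second column of the
following table, and let $\ell$ be the number of its positive roots.
\[
\begin{array}{c|c|c|c}
\g & G & \ell/n & \det(x-\tau)\\ \hline
B_n & A_{2n-1} & 2n-1 & x^{2n-1}+1\\
C_n & D_{n+1} & n+1 & x^{n+1}+1\\
F_4 & E_6 & 9 & x^6-x^3+1\\
G_2 & D_4 & 6 & x^4-x^2+1
\end{array}
\]

Fix opposite Borel subgroups $B=HN$ and $B_-=HN_-$. Let $\Delta$ be the set of
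simple roots, normalized by $(\al,\al)=2$. Fix Chevalley generators
$e_\al,f_\al$ and the corresponding homomorphisms $\varphi_\al:SL_2\to G$,
and put
\[
x_\al(t)=\exp(te_\al),\qquad x^-_\al(t)=\exp(tf_\al),\qquad
h_\al(t)=\varphi_\al\bigl(\operatorname{diag}(t,t^{-1})\bigr).
\]
Let $V_\al$ be the representation with fundamental highest weight
$\omega_\al$. Let $v_\al\in V_\al$ and $\eta_\al\in V_\al^*$ be highest weight
vectors. Both are $N$--invariant, and $\eta_\al$ extracts the component of
lowest weight.

Let $\si$ be a diagram automorphism of $G$ of order $r$, so that
$\si\varphi_\al=\varphi_{\si\al}$. Its orbits $\Delta_1,\dots,\Delta_n$ in
$\Delta$ are labeled by the vertices of the diagram of $\g$, and
$|\Delta_i|=d_i$. Choose $\al_i\in\Delta_i$ so that $\al_i$ and $\al_{i+1}$ are
adjacent for $i<n$. Then $C_{ij}=\sum_{\beta\in\Delta_j}(\al_i,\beta)$.

A twisted Coxeter element is a product $\tau=s_{\beta_1}\cdots s_{\beta_n}\si$
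which contains one simple reflection from each orbit. All of them have the
same characteristic polynomial, given in the last column of the table
\cite[\S7]{Sp}.

\subsection{The word.}
Define simple roots $\al_k$ and integers $p_k$ for all $k\in\Z$ by
\[
\al_{k+n}=\si\al_k;\qquad p_1=0,\quad p_{i+1}=p_i+d_{i+1}\ \ (1\le i<n),
\quad p_{k+n}=p_k+2.
\]
Let $i(k)\in\{1,\dots,n\}$ be the residue of $k$ modulo $n$. The next and the
previous occurrences of the letter $\al_k$ are at the positions
$k^\pm=k\pm nd_{i(k)}$. For $i=i(k)$ and $a=q^{p_k}$ we write
\[
Y_k=Y_{i,a},\qquad A_k=A_{i,aq_i},\qquad S_k=S_{i,a}.
\]
Thus $S_{k^+}=A_kS_k$. The following lemma is part of the combinatorics of
\cite{FO}.

\begin{lem}\label{word}
{\rm(a)} $A_k=Y_kY_{k^+}\prod_{k<l<k^+}Y_l^{(\al_k,\al_l)}$.

{\rm(b)} Any $\ell$ consecutive letters $\al_k$ form a reduced word for the
longest element $w_0$, and $\al_{k+\ell}=-w_0\al_k$.
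\end{lem}

\begin{proof}
(a) By periodicity we may take $k=i\in\{1,\dots,n\}$. We list the positions
$l$ with $i<l<i^+$ such that $\al_l$ is adjacent to $\al_i$.
\begin{itemize}
\item The orbit $\Delta_{i-1}$ contributes only $l=i-1+nd_i$, with
$p_l=p_i+d_i$.
\item If $d_{i+1}=d_i$, the orbit $\Delta_{i+1}$ contributes only $l=i+1$,
with $p_l=p_i+d_i$.
\item If $d_{i+1}<d_i$, it contributes $l=i+1+ns$ for $0\le s<r$, with
$p_l=p_i+1+2s$.
\end{itemize}
These are exactly the factors of \eqref{Aia} for $a=q^{p_i+d_i}$.

(b) Any $n$ consecutive letters meet each orbit once, so
$\tau=s_{\al_{k+1}}\cdots s_{\al_{k+n}}\si$ is a twisted Coxeter element. Its
characteristic polynomial divides $x^{\ell/n}+1$. Therefore
\[
-1=\tau^{\ell/n}=s_{\al_{k+1}}\cdots s_{\al_{k+\ell}}\,\si^{\ell/n}.
\]
The product of these $\ell$ reflections makes all positive roots negative.
Hence it is a reduced expression of $w_0$, and $\si^{\ell/n}=-w_0$.
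\end{proof}

The variables $Y_{i,a}$ split into disjoint translates of the set
$\{Y_k\}_{k\in\Z}$ under the shifts $a\mapsto ca$. By Lemma~\ref{word}(a),
each $A_{j,b}$ involves only one translate. So if the $q$--character of a
simple module involves only the $Y_k$, then only the $A_k^{-1}$ occur in (Q2).

\section{Twisted $q$--opers.}

\subsection{Definition and canonical form.}
Let $R$ be a commutative $\C$--algebra with an automorphism $\theta$. The main
example is $R=\C(z)$ with $(\theta f)(z)=f(zq^2)$. Let $F$ be the automorphism
$\si\theta$ of the group $G(R)$.

Fix $\La_1,\dots,\La_n\in R^\times$, and extend them to all indices by
$\La_{k+n}=\theta\La_k$. They describe the singularities of the oper. Put
\[
U_k(t)=\varphi_{\al_k}\begin{pmatrix}t&-\La_k^{-1}\\ \La_k&0\end{pmatrix},
\qquad \dot s_k=U_k(0),\qquad \dot w_k=\dot s_{k+\ell}\cdots\dot s_{k+1}.
\]
Then $U_k(t)=x_{\al_k}(t/\La_k)\dot s_k$, and $\dot w_k$ represents $w_0$. In
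this section we write $N$ for $N(R)$.

A \emph{twisted $q$--oper} over $R$ is an orbit of $N$ in
\[
\CC=N\dot s_n\cdots\dot s_1N
\]
under the action $\Ga\mapsto F(u)\Ga u^{-1}$.

Let $0<b-a\le\ell$. The letters $\al_b,\dots,\al_{a+1}$ then form a reduced
word, and the standard parametrization of Bruhat cells applies. It says that
\begin{equation}\label{cell}
R^{b-a}\times N\longrightarrow N\dot s_b\cdots\dot s_{a+1}N,\qquad
(t,u)\longmapsto U_b(t_b)\cdots U_{a+1}(t_{a+1})\,u^{-1},
\end{equation}
is a bijection, and that
\begin{equation}\label{left}
U_b(t_b)\cdots U_{a+1}(t_{a+1})\in N\dot s_b\cdots\dot s_{a+1}.
\end{equation}

Every $\Ga\in\CC$ can be written as $\Ga_n\cdots\Ga_1$ with
$\Ga_k\in N\dot s_kN$. We always extend such a factorization to all $k\in\Z$
by $\Ga_{k+n}=F(\Ga_k)$.

\begin{thm}\label{canon}
Every $\Ga\in\CC$ has a unique presentation
\[
\Ga=F(u)\,U_n(t_n)\cdots U_1(t_1)\,u^{-1},\qquad u\in N,\quad t_i\in R.
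\]
Put $t_{k+n}=\theta t_k$. For any factorization of $\Ga$ there are $u_k\in N$
with $u_0=u$, $u_{k+n}=F(u_k)$ and
\begin{equation}\label{uk}
\Ga_k=u_k\,U_k(t_k)\,u_{k-1}^{-1},\qquad k\in\Z .
\end{equation}
\end{thm}

\begin{proof}
Fix a factorization. By \eqref{cell}, for each $u_k\in N$ equation \eqref{uk}
has a unique solution $(t_k,u_{k-1})$. This defines a map $\Phi_k:N\to N$,
$u_k\mapsto u_{k-1}$.

If $u_k=\Phi_{k+1}\cdots\Phi_{k+\ell}(u_{k+\ell})$, then \eqref{left} gives
$\Ga_{k+\ell}\cdots\Ga_{k+1}\in N\dot w_ku_k^{-1}$. This condition determines
$u_k$, because $\dot w_kN\dot w_k^{-1}\cap N=\{1\}$. So the composition of any
$\ell$ consecutive maps $\Phi_k$ is constant.

It follows that there is exactly one sequence $(u_k)_{k\in\Z}$ with
$u_{k-1}=\Phi_k(u_k)$ for all $k$, namely
$u_k=\Phi_{k+1}\cdots\Phi_{k+\ell}(1)$. By uniqueness, $u_{k+n}=F(u_k)$ and
$t_{k+n}=\theta t_k$. Multiplying \eqref{uk} for $k=n,\dots,1$, we obtain the
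required presentation.

Conversely, suppose that a presentation $(u,t_1,\dots,t_n)$ is given. Start
from $u_n=F(u)$ and apply $\Phi_n,\dots,\Phi_1$. By the injectivity of
\eqref{cell} we recover the given $t_i$, and $u_0=u$. These data extend
periodically to a solution of \eqref{uk} for all $k$, and such a solution is
unique.
\end{proof}

We call $t_1,\dots,t_n$ the \emph{canonical coordinates} of the oper.

\subsection{Minors.}
Let $k\in\Z$ and $m\ge1$. Put $\al=\al_k$ and $c=k+(m-1)nd_{i(k)}$, and define
\begin{equation}\label{T}
T_{k,m}=\frac{\eta_\al(\Ga_{c+\ell}\cdots\Ga_{k+1}\Ga_k\,v_\al)}
{\eta_\al(\dot w_c\,v_\al)}\ \in R .
\end{equation}
The denominator is a nonzero constant times a monomial in
$\La_{c+1},\dots,\La_{c+\ell}$.

\begin{lem}\label{minor}
The elements $T_{k,m}$ depend only on the oper, and $T_{k,1}=t_k$.
\end{lem}

\begin{proof}
Since $v_\al$ and $\eta_\al$ are $N$--invariant, \eqref{uk} allows us to
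replace each $\Ga_l$ by $U_l(t_l)$. This proves the first statement. For $m=1$,
\eqref{left} shows that the numerator of \eqref{T} equals
\[
\eta_\al\bigl(\dot w_kU_k(t_k)v_\al\bigr)
=\eta_\al\bigl(\dot w_k(t_kv_\al+\La_kf_\al v_\al)\bigr)
=t_k\,\eta_\al(\dot w_kv_\al).\qedhere
\]
\end{proof}

\section{The Miura transformation.}

\subsection{Miura opers and $q$--characters.}
Assign values $Y_k\in R^\times$ to the variables $Y_k$, in such a way that
$Y_{k+n}=\theta Y_k$. Put
\[
L_k=\varphi_{\al_k}\begin{pmatrix}Y_k&0\\ \La_k&Y_k^{-1}\end{pmatrix}
=h_{\al_k}(Y_k)\,x^-_{\al_k}(\La_kY_k).
\]
We have $L_k=U_k(Y_k)\,x_{\al_k}(1/\La_kY_k)\in N\dot s_kN$. Hence
$M=L_n\cdots L_1$ lies in $\CC$. We call it a \emph{Miura oper}.

\begin{thm}\label{miura}
Let $i=i(k)$ and $a=q^{p_k}$. If all $\La_l$ are equal to $1$, then the minors
of the Miura oper $M$ are
\[
T_{k,m}=\chi_q\bigl(W^{(i)}_{m,a}\bigr).
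\]
For arbitrary $\La_l$ the same formula holds once each $A_l^{-1}$ in the
expansion {\rm(Q2)} of the right hand side is replaced by
$(\La_l/\La_{l^+})A_l^{-1}$.

In particular, the canonical coordinates of a Miura oper are the
$q$--characters of the fundamental modules of $\Uq$.
\end{thm}

The theorem is an identity of Laurent polynomials, so we may treat the $Y_l$
as the independent variables of $\Y$. In the next two lemmas all $\La_l$ are
equal to $1$, and $b=c+\ell$ is the last index occurring in \eqref{T}.

\begin{lem}\label{screen}
The minor $T_{k,m}$ is annihilated by all screening operators.
\end{lem}

\begin{proof}
On Laurent polynomials in the $Y_l$ we have
$\mathbf S_j=\sum_{\beta\in\Delta_j}\mathbf S_\beta$, where $\mathbf S_\beta$
is the derivation with $\mathbf S_\beta(Y_l)=\delta_{\beta,\al_l}Y_lS_l$. Fix
$\beta\in\Delta_j$ and a position $l_0$ with $\al_{l_0}=\beta$. Define
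$\epsilon_l\in\Y_j$ for $l\in\Z$ by
\[
\epsilon_{l_0}=Y_{l_0}S_{l_0},\qquad
\epsilon_l=Y_l^{(\beta,\al_l)}\epsilon_{l-1}.
\]
Lemma~\ref{word}(a) and the relation $S_{l^+}=A_lS_l$ show that
\[
\epsilon_l=Y_lS_l,\qquad \epsilon_{l-1}=Y_l^{-1}S_l
\qquad\text{whenever }\al_l=\beta.
\]

We claim that in every finite-dimensional representation of $G$
\begin{equation}\label{zc}
\mathbf S_\beta(L_l)=\epsilon_l\,e_\beta L_l-\epsilon_{l-1}\,L_le_\beta .
\end{equation}
If $\al_l\ne\beta$, then $L_le_\beta=Y_l^{(\beta,\al_l)}e_\beta L_l$, and both
sides vanish. If $\al_l=\beta$, the claim concerns representations of $SL_2$.
Both sides obey the Leibniz rule for tensor products, so it suffices to check
it in $\C^2$. There the right hand side is
\[
Y_lS_l\begin{pmatrix}1&Y_l^{-1}\\0&0\end{pmatrix}
-Y_l^{-1}S_l\begin{pmatrix}0&Y_l\\0&1\end{pmatrix}
=S_l\begin{pmatrix}Y_l&0\\0&-Y_l^{-1}\end{pmatrix}=\mathbf S_\beta(L_l).
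\]

Now apply \eqref{zc} to each factor of $L=L_b\cdots L_k$. The intermediate
terms cancel, and
\[
\mathbf S_\beta(L)=\epsilon_b\,e_\beta L-\epsilon_{k-1}\,Le_\beta .
\]
Since $e_\beta v_\al=0$ and $\eta_\al\circ e_\beta=0$, we obtain
$\mathbf S_\beta(T_{k,m})=0$.
\end{proof}

\begin{lem}\label{dom}
The only dominant monomial of $T_{k,m}$ is $Y_kY_{k^+}\cdots Y_c$, the highest
monomial of $W^{(i)}_{m,a}$. Its coefficient is $1$.
\end{lem}

\begin{proof}
On vectors of weight $\gamma$ the operator $L_l$ acts as
\[
\sum_{j\ge0}Y_l^{(\gamma,\al_l)-j}\,f_{\al_l}^j/j!\,.
\]
Hence $\eta_\al(L_b\cdots L_kv_\al)$ is a sum over sequences of weights
\[
\gamma_{k-1}=\omega_\al,\qquad \gamma_l=\gamma_{l-1}-j_l\al_l\quad(j_l\ge0),
\qquad \gamma_b=w_0\omega_\al .
\]
Such a sequence contributes a multiple of $\prod_lY_l^{m_l}$, where
$m_l=(\gamma_{l-1},\al_l)-j_l$. We have
$(\gamma_l,\gamma_l)-(\gamma_{l-1},\gamma_{l-1})=-2j_lm_l$. The first and the
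last weight have the same length, so $\sum_lj_lm_l=0$.

Suppose that the monomial is dominant. Then $j_lm_l=0$ for every $l$, which
leaves two possibilities at each step:
\begin{itemize}
\item $j_l=0$, so that $\gamma_{l-1}=\gamma_l$ and $(\gamma_l,\al_l)=m_l\ge0$;
\item $j_l>0$ and $m_l=0$, so that $\gamma_{l-1}=s_{\al_l}\gamma_l$ and
$(\gamma_l,\al_l)=-j_l<0$.
\end{itemize}
Thus $\gamma_l$ determines $\gamma_{l-1}$, and at most one sequence gives a
dominant monomial.

One such sequence is $\gamma_l=\omega_\al$ for $l\le c$ and
$\gamma_l=s_{\al_l}\gamma_{l-1}$ for $c<l\le b$. It is admissible by
Lemma~\ref{word}(b). Its monomial is the product of the $Y_l$ with
$k\le l\le c$ and $\al_l=\al$. Its coefficient is $\eta_\al(\dot w_cv_\al)$,
because $\dot s_l$ acts as $f_{\al_l}^j/j!$ on a highest vector of weight $j$
for $\varphi_{\al_l}(SL_2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{miura}]
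Let all $\La_l$ be $1$. By Lemma~\ref{screen} and (Q1), the difference
$T_{k,m}-\chi_q(W^{(i)}_{m,a})$ lies in the image of $\chi_q$. By
Lemma~\ref{dom} and (Q3) it has no dominant monomial. By (Q2) it is zero.

For general $\La_l$, define $E_l\in H(R)$ and $g_l\in R^\times$ recursively by
\[
E_{k-1}=1,\qquad g_l=\La_l/\al_l(E_{l-1}),\qquad
E_l=E_{l-1}h_{\al_l}(g_l)\qquad(l\ge k).
\]
Then $E_lL_lE_{l-1}^{-1}=h_{\al_l}(g_lY_l)\,x^-_{\al_l}(g_lY_l)$. Hence, up to a
factor independent of the $Y_l$, the minor $T_{k,m}$ is obtained from
$\chi_q(W^{(i)}_{m,a})$ by the substitution $Y_l\mapsto g_lY_l$. The recursion
gives
\[
g_lg_{l^+}\prod_{l<s<l^+}g_s^{(\al_l,\al_s)}=\La_{l^+}/\La_l ,
\]
so this substitution multiplies $A_l^{-1}$ by $\La_l/\La_{l^+}$.

Finally, the coefficient of the highest monomial in $T_{k,m}$ is still $1$.
Indeed, in the last step of the proof of Lemma~\ref{dom} both $L_l$ and
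$\dot s_l$ acquire the same factor $\La_l^{j_l}$.
\end{proof}

\subsection{The case of $B_2$.}
Here $G=SL_4$ and $\ell=6$. In the usual numbering of the simple roots of
$SL_4$, the letters $\al_1,\dots,\al_7$ are $1,2,3,2,1,2,3$, and $p_k=k-1$. The
coordinate $t_1$ is the lower left entry of the $4\times4$ matrix
$L_7\cdots L_1$:
\[
t_1=Y_{1,1}+Y_{2,q}Y_{2,q^3}Y_{1,q^4}^{-1}+Y_{2,q}Y_{2,q^5}^{-1}
+Y_{1,q^2}Y_{2,q^3}^{-1}Y_{2,q^5}^{-1}+Y_{1,q^6}^{-1}.
\]
This is the $q$--character of the five-dimensional module.

\subsection{Baxter equations.}
The next statement gives a linear $TQ$--relation for every vertex of the
Dynkin diagram.

\begin{cor}
Let $1\le i\le n$ and $m=\dim V_{\al_i}$. There are $c_0,\dots,c_m$ in the
image of $\chi_q$, not all zero, such that
\[
\sum_{s=0}^m c_s\prod_{j=0}^{s-1}Y_{i+jnd_i}^{-1}=0 .
\]
\end{cor}

\begin{proof}
Take $R=\C[Y_k^{\pm1}]$, $\theta Y_k=Y_{k+n}$ and $\La_k=1$. By
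Theorem~\ref{miura}, the $m+1$ vectors
\[
\bigl(U_b(t_b)\cdots U_1(t_1)\bigr)^{-1}v_{\al_i},\qquad b=snd_i,\quad 0\le s\le m,
\]
have coordinates in the image of $\chi_q$. Hence they satisfy a nontrivial
linear relation over that ring. By \eqref{uk} they are equal to
$u_0^{-1}(L_b\cdots L_1)^{-1}v_{\al_i}$. Apply $u_0$ to the relation and take
the coefficient of $v_{\al_i}$.
\end{proof}

After the substitution \eqref{YQ} below, this is a linear difference equation
for $Q_i$ with step $q_i^2$. For $i=1$ its order is at most $2n$, $27$ and $8$
in types $B_n$, $F_4$ and $G_2$. For $C_n$ and $i=n$ the bound is $2n+2$, the
order of the operator of \cite{KOSY}.

\section{The Bethe ansatz equations.}

\subsection{The correspondence.}
From now on $R$ is the field $\K=\C(z)$, and $(\theta f)(z)=f(zq^2)$. Put
$z_k=zq^{p_k}$. Fix nonzero polynomials $P_1,\dots,P_n$ and numbers
$\zeta_1,\dots,\zeta_n\in\C^\times$, and set
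\[
\La_k=P_{i(k)}(z_k),\qquad Z_k=h_{\al_k}(\zeta_{i(k)}),\qquad
Z=Z_n\cdots Z_1,\qquad \kappa_i=\prod_j\zeta_j^{C_{ji}} .
\]
We assume that the twist is nonresonant:
\begin{equation}\label{NR}
\prod_i\kappa_i^{m_i}\notin q^{2\Z}\qquad
\text{for all nonzero }(m_i)\in\Z_{\ge0}^n .
\end{equation}

A tuple of nonzero polynomials $Q_1,\dots,Q_n$ is called \emph{nondegenerate}
if every root $w$ of every $Q_i$ is simple, and the numbers
$Q_i(wq_i^{\pm2})$ and $\Pi_i(wq_i^{\pm1})$ are nonzero. The \emph{Bethe ansatz
equations} require that at every root $w$ of $Q_i$
\begin{equation}\label{BAE}
\kappa_i\,(P_i\Pi_i)(wq_i)\,Q_i(wq_i^{-2})
+(P_i\Pi_i)(wq_i^{-1})\,Q_i(wq_i^2)=0 .
\end{equation}
When no denominator vanishes, they take the form known from the XXZ model of
$\Uq$:
\[
\kappa_i\,\frac{P_i(wq_i)}{P_i(wq_i^{-1})}
=-\prod_{j=1}^n\frac{Q_j(wq^{d_iC_{ij}})}{Q_j(wq^{-d_iC_{ij}})}.
\]

A \emph{$Z$--trivialized oper} is a coset $\psi N(\K)\in G(\K)/N(\K)$ such that
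$F(\psi)^{-1}Z\psi\in\CC$. In other words, it is a twisted $q$--oper together
with a rational gauge equivalence to the constant connection $Z$. We call it
\emph{polynomial} if the vectors $\psi v_\al$, $\al\in\Delta$, are polynomial
in $z$. We attach to it the functions $Q_i$ defined by
\begin{equation}\label{Qdef}
Q_i(z_iq_i^{-1})=\text{the coefficient of $v_{\al_i}$ in $\psi v_{\al_i}$},
\qquad 1\le i\le n.
\end{equation}
The torus $H^\si$ acts on $Z$--trivialized opers by left multiplication. It
does not change the underlying oper, and it rescales the $Q_i$ by arbitrary
constants.

\begin{thm}\label{bethe}
{\rm(a)} The functions $Q_i$ of a $Z$--trivialized oper are nonzero, and they
determine it. The underlying oper is the Miura oper with
\begin{equation}\label{YQ}
Y_k=\zeta_i\,\frac{Q_i(z_kq_i^{-1})}{Q_i(z_kq_i)},\qquad i=i(k).
\end{equation}

{\rm(b)} Suppose that it is polynomial. Then the $Q_i$ are polynomials, and
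there are polynomials $\wt Q_i$ satisfying \eqref{QQ}. In particular,
\eqref{BAE} holds. Moreover, the numerators of all minors \eqref{T} are
polynomials.

{\rm(c)} Every nondegenerate solution of \eqref{BAE} comes from a polynomial
$Z$--trivialized oper.
\end{thm}

\begin{cor}\label{bij}
Monic nondegenerate solutions of the Bethe ansatz equations of $\Uq$ are in
bijection with $H^\si$--orbits of polynomial $Z$--trivialized opers whose
tuple $(Q_i)$ is nondegenerate.
\end{cor}

\begin{rem}
By Theorem~\ref{miura}, the minors $T_{k,m}$ of these opers are the
$q$--characters of the Kirillov--Reshetikhin modules after the substitution
\eqref{YQ}, with vacuum factors built from the $P_i$. Up to normalization,
this is the form of the eigenvalues of the XXZ transfer-matrices
\cite{FR,FH1}.
\end{rem}

We first record a consequence of \eqref{NR}. We have
$\kappa_i=\prod_{\al\in\Delta_i}\al(Z)$. So the operator $(\Ad_Z^{-1}\si)^r$
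acts on each root space of the Lie algebra $\n_-$ of $N_-$ by a product as in
\eqref{NR}. Hence $\Ad_Z^{-1}\si$ has no eigenvalue in $q^{2\Z}$ on $\n_-$.
Comparing powers of $z$, we find that
\begin{equation}\label{inv}
1-\Ad_Z^{-1}F\quad\text{is bijective on $\n_-[z]$ and injective on $\n_-(\K)$.}
\end{equation}
This operator preserves the height of roots.

\subsection{From opers to the $QQ$--system.}
\begin{proof}[Proof of Theorem \ref{bethe}(a)]
Factorize $F(\psi)^{-1}Z\psi=\Ga_n\cdots\Ga_1$, and define $\psi_k\in G(\K)$
for $k\in\Z$ by
\begin{equation}\label{psik}
\psi_0=\psi,\qquad \psi_k\Ga_k=Z_k\psi_{k-1}.
\end{equation}
Then $\psi_{k+n}=F(\psi_k)$. Let $w_k$ be the element of the Weyl group such
that $\psi_k\in B_-(\K)w_kB(\K)$. We have $w_{k+n}=\si(w_k)$. By the
multiplication rule for Bruhat cells, either $w_k=w_{k-1}s_{\al_k}$, or else
$w_k=w_{k-1}$ and $w_ks_{\al_k}>w_k$.

Let $\rho$ be the sum of the fundamental weights. For each $i$ the number
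$\sum_{\al\in\Delta_i}(w_k\omega_\al,\rho)$ is $n$--periodic in $k$. It can
change only at the steps $k\equiv i \bmod n$, and it does change at such a step
if $w_k\ne w_{k-1}$. There is only one such step in a period, so
$w_k=w_{k-1}$ for all $k$. The common value $w$ satisfies $ws_\al>w$ for every
$\al\in\Delta$, and hence $w=1$.

Multiplying the $\psi_k$ on the right by suitable unique elements of $N(\K)$,
we may therefore assume that $\psi_k\in B_-(\K)$ for all $k$. Then $\Ga_k$ lies
in $B_-(\K)\cap N(\K)\dot s_kN(\K)$. This set is contained in the Levi subgroup
attached to $\al_k$. Projecting onto that subgroup, we see that $\Ga_k$ is the
image under $\varphi_{\al_k}$ of a lower triangular matrix with lower left
entry $\La_k$. So $\Ga_k=L_k$ for some $Y_k\in\K^\times$.

Write
\[
\psi_k=\nu_kD_k,\qquad \nu_k\in N_-(\K),\qquad
D_k=\prod_{\al\in\Delta}h_\al(Q_{\al,k}).
\]
The diagonal part of \eqref{psik} says that $Q_{\al,k}=Q_{\al,k-1}$ for
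$\al\neq\al_k$, and that $Y_k=\zeta_{i(k)}Q_{\al_k,k-1}/Q_{\al_k,k}$. By
\eqref{Qdef} and periodicity,
\begin{equation}\label{Qak}
Q_{\al_k,k-1}=Q_i(z_kq_i^{-1}),\qquad Q_{\al_k,k}=Q_i(z_kq_i),\qquad i=i(k).
\end{equation}
This proves that $Q_i\ne0$, and it proves \eqref{YQ}.

Suppose that $\psi,\psi'\in B_-(\K)$ give the same $Q_i$. Then
$\mu=\psi'\psi^{-1}$ lies in $N_-(\K)$ and satisfies $F(\mu)=Z\mu Z^{-1}$.
Applying \eqref{inv} to $\log\mu$, we get $\mu=1$.
\end{proof}

Formula \eqref{Qak}, together with the rule $Q_{\al,k}=Q_{\al,k-1}$ for
$\al\ne\al_k$, defines $Q_{\al,k}$ and $D_k$ for any nonzero $Q_i\in\K$. Write
$\beta\sim\al$ for adjacent simple roots. We claim that
\begin{equation}\label{nb}
\prod_{\beta\sim\al_k}Q_{\beta,k}=\Pi_{i(k)}(z_k).
\end{equation}
To check this, take $k=i\in\{1,\dots,n\}$.
\begin{itemize}
\item The neighbor $\al_{i+1}$ last occurred at the position $i+1-nd_{i+1}$,
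and it contributes $Q_{i+1}(z_i)$.
\item If $d_{i-1}=d_i$, the neighbor $\al_{i-1}$ contributes $Q_{i-1}(z_i)$.
\item If $d_{i-1}>d_i$, the neighbors $\al_{i-1-ns}$, $0\le s<r$, contribute
$Q_{i-1}(z_iq^{r-1-2s})$.
\end{itemize}
These are the factors of \eqref{Pi}. From \eqref{YQ}, \eqref{Qak} and
\eqref{nb} we obtain
\begin{equation}\label{X}
X_k:=D_kL_kD_{k-1}^{-1}=Z_k\,x^-_{\al_k}(\xi_k),\qquad
\xi_k=\frac{\zeta_i\,(P_i\Pi_i)(z_k)}{Q_i(z_kq_i^{-1})\,Q_i(z_kq_i)},
\end{equation}
where $i=i(k)$. Lemma~\ref{word}(a), evaluated at $Y_l=\zeta_{i(l)}$, gives
\begin{equation}\label{kap}
\prod_{k^-<l<k}\al_k(Z_l)=\kappa_i\zeta_i^{-2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{bethe}(b)]
If $\al\ne\al_k$, then $\psi_kv_\al=Z_k\psi_{k-1}v_\al$. So the polynomiality
of $\psi_kv_\al$ depends only on the last position $l\le k$ with $\al_l=\al$.
Since $\psi_{k+n}=F(\psi_k)$, it depends only on $l$ modulo $n$. All residues
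occur for $k=0$. Hence all the vectors $\psi_kv_\al$ are polynomial, and so are
the $Q_i$.

Let $y_{\al,k}$ be the coefficient of $f_\al v_\al$ in $\nu_kv_\al$. The
equation $\nu_kX_k=Z_k\nu_{k-1}$ gives
\[
y_{\al,k-1}=\al(Z_k)\,y_{\al,k}+\delta_{\al,\al_k}\xi_k .
\]
For $\al=\al_k$ and $i=i(k)$, formula \eqref{kap} turns this into
\begin{equation}\label{rec}
y_{\al,k^-}=\kappa_i\,y_{\al,k}+\kappa_i\zeta_i^{-2}\xi_k .
\end{equation}
By periodicity there are $\wt Q_i\in\K$ such that, for all $k$ and $i=i(k)$,
\[
y_{\al_k,k}=\kappa_i\zeta_i^{-1}\,\wt Q_i(z_kq_i)/Q_i(z_kq_i).
\]
They are polynomials, because $y_{\al,k}Q_{\al,k}$ is a coordinate of
$\psi_kv_\al$. Now \eqref{rec} is exactly \eqref{QQ}. Setting $z=wq_i^{\pm1}$
in \eqref{QQ} and eliminating $\wt Q_i(w)$, we obtain \eqref{BAE}.

Finally, by \eqref{psik} the numerator of \eqref{T} is the pairing of
$\psi_b\eta_\al$ with $Z_b\cdots Z_k\psi_{k-1}v_\al$, where $b=c+\ell$. Both
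vectors are polynomial, since $\eta_\al$ is the highest vector of the
fundamental representation $V_\al^*$.
\end{proof}

\subsection{From the Bethe ansatz equations to opers.}
Let $(Q_i)$ be a nondegenerate solution of \eqref{BAE}. Nondegeneracy implies
$Q_i(0)\ne0$. Define $L_k$, $D_k$ and $X_k$ by the formulas above. For
$x\in\C$, let $\OO_x\subset\K$ be the ring of functions regular at $x$. We
first remove the poles of the $X_k$ at one point.

\begin{lem}\label{local}
There are elements $\mu_k^x\in N_-(\K)$, for $k\in\Z$ and $x\in\C$, such that
\[
\mu_k^xX_k(\mu^x_{k-1})^{-1}\in Z_kN_-(\OO_x),\qquad
\mu_k^xD_kv_\al\in V_\al\otimes\OO_x\quad(\al\in\Delta),
\]
and $\mu^x_{k+n}=F(\mu_k^{xq^2})$. For each $k$, we have $\mu^x_k=1$ for all
but finitely many $x$.
\end{lem}

\begin{proof}
Fix $x$, and let $J_k=\{\al\in\Delta: Q_{\al,k}(x)=0\}$. This set is empty for
large $|k|$, because $q$ is not a root of unity and $Q_i(0)\neq0$. The sets
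$J_{k-1}$ and $J_k$ can differ only in the element $\al_k$.

Suppose that $\al_k\in J_{k-1}\cup J_k$. By \eqref{Qak}, \eqref{nb} and
nondegeneracy, $\al_k$ belongs to exactly one of these two sets, and none of
its neighbors belongs to either. By induction on $k$, each $J_k$ therefore
consists of pairwise non-adjacent roots.

Put
\[
\mu_k=\mu_k^x=\prod_{\al\in J_k}x^-_\al(b_{\al,k}),\qquad
b_{\al,k}=\begin{cases}-\xi_k/\al(Z_k),&\al=\al_k,\\
b_{\al,k-1}/\al(Z_k),&\al\ne\al_k.\end{cases}
\]
The factors of $\mu_k$ commute, and each $b_{\al,k}$ has at most a simple pole
at $x$. The last two assertions of the lemma are clear from this definition.

The vector $\mu_kD_kv_\al$ equals $Q_{\al,k}(v_\al+b_{\al,k}f_\al v_\al)$ if
$\al\in J_k$, and $Q_{\al,k}v_\al$ otherwise. In both cases it is regular at
$x$. It remains to show that
\[
\Xi=Z_k^{-1}\mu_kX_k\mu_{k-1}^{-1}
=(Z_k^{-1}\mu_kZ_k)\,x^-_{\al_k}(\xi_k)\,\mu_{k-1}^{-1}
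\]
is regular at $x$. Put $i=i(k)$. There are three cases.

If $\al_k\in J_k$, all factors commute and cancel, so $\Xi=1$.

If $\al_k\in J_{k-1}$, all factors commute again. By \eqref{kap} we have
$b_{\al_k,k-1}=-\kappa_i^{-1}\xi_{k^-}$, and hence
$\Xi=x^-_{\al_k}(\xi_k+\kappa_i^{-1}\xi_{k^-})$. In terms of the variable
$w=z_kq_i^{-1}=z_{k^-}q_i$,
\[
\kappa_i\xi_k+\xi_{k^-}=\zeta_i\,
\frac{\kappa_i(P_i\Pi_i)(wq_i)Q_i(wq_i^{-2})+(P_i\Pi_i)(wq_i^{-1})Q_i(wq_i^2)}
{Q_i(wq_i^{-2})\,Q_i(w)\,Q_i(wq_i^2)}.
\]
At $z=x$ the denominator has a simple zero, and the numerator vanishes by
\eqref{BAE}. So $\Xi$ is regular.

In the remaining case $\Xi=\exp\bigl(\xi_k\Ad(\mu_{k-1})f_{\al_k}\bigr)$. By the
Serre relations of the simply laced group $G$,
\[
\Ad(\mu_{k-1})f_{\al_k}
=\prod_{\beta\in J_k,\ \beta\sim\al_k}(1+b_{\beta,k-1}\ad f_\beta)\,f_{\al_k}.
\]
The denominator of $\xi_k$ does not vanish at $x$. By \eqref{nb}, its
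numerator contains a factor $Q_{\beta,k}$ for each $\beta$ in this product.
These factors cancel the poles of the $b_{\beta,k-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bethe}(c)]
Let $N^{(h)}\subset N_-$ be the normal subgroup generated by the negative root
subgroups of height at least $h$.

We first find $\mu\in N_-(\K)$ such that $\mu\in N_-(\OO_x)\mu_0^x$ for all
$x\in\C$. Suppose that we have an element $\mu$ with
\[
\mu(\mu_0^x)^{-1}\in N_-(\OO_x)\,m_x,\qquad m_x\in N^{(h)}(\K),
\]
for all $x$. For $h=1$ any $\mu$ will do. We may take $m_x=1$ for almost all
$x$. The quotient $N^{(h)}/N^{(h+1)}$ is a vector group, and it is central in
$N_-/N^{(h+1)}$. By partial fractions there is $m\in N^{(h)}(\K)$ such that the
image of $mm_x$ in this quotient is regular at $x$, for every $x$. Then $m\mu$
has the same property with $h+1$ in place of $h$. After finitely many steps we
obtain the required $\mu$.

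We also have $F(\mu)\in N_-(\OO_x)\mu_n^x$ for all $x$. By Lemma~\ref{local},
the element
\[
X'=F(\mu)\,X_n\cdots X_1\,\mu^{-1}
\]
is regular at every $x\in\C$. Thus $X'\in ZN_-(\C[z])$.

Next we remove the unipotent part of $X'$. Suppose that $X'\equiv Z\exp\xi$
modulo $N^{(h+1)}$, where $\xi\in\n_-[z]$ has height $h$. By \eqref{inv} there
is $y\in\n_-[z]$ of height $h$ with $(1-\Ad_Z^{-1}F)y=\xi$. Then
$F(e^y)X'e^{-y}$ lies in $ZN^{(h+1)}(\C[z])$. Repeating this step, we obtain
$\nu\in N_-(\C[z])$ such that $F(\nu)X'=Z\nu$.

Put $\psi=\nu\mu D_0$. Since $F(D_0)=D_n$, formula \eqref{X} gives
$F(\psi)L_n\cdots L_1=Z\psi$. So $\psi$ defines a $Z$--trivialized oper, and
its functions \eqref{Qdef} are the given $Q_i$. For every $x$, the vector
$\psi v_\al$ lies in $N_-(\OO_x)\mu_0^xD_0v_\al$. By Lemma~\ref{local} it is
regular at $x$. Hence it is polynomial.
\end{proof}

\subsection{Generic singularities.}
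When the zeros of the $P_i$ are in general position, polynomiality can be read
off from the canonical coordinates.

\begin{thm}
Suppose that at each $x\in\C^\times$ at most one of the functions $\La_k$,
$k\in\Z$, vanishes. Consider a $Z$--trivialized oper whose vectors $\psi v_\al$
are regular at $0$. It is polynomial if and only if the $n$ functions
$\eta_{\al_i}(\dot w_iv_{\al_i})\,t_i$, $1\le i\le n$, are polynomials.
\end{thm}

\begin{proof}
These functions are the numerators of the minors $T_{i,1}$, so the condition
is necessary by Theorem~\ref{bethe}(b).

Assume that it holds. By periodicity, the numerators of all $T_{k,1}$ are
polynomials. Fix $x\neq0$, and choose $k_0$ such that $\La_k(x)\ne0$ for
$k\ne k_0$.

By Theorem~\ref{canon} we can choose the representatives in \eqref{psik} so
that $\Ga_k=U_k(t_k)$. Since $\psi_{k+n}=F(\psi_k)$, we have
$\psi_k\in G(\OO_x)$ for large $|k|$. If $k>k_0$, the denominator of $T_{k,1}$
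does not vanish at $x$, and so $U_k(t_k)\in G(\OO_x)$. Descending induction in
\eqref{psik} shows that the vectors $\psi_kv_\al$ are regular at $x$ for all
$k\ge k_0$.

Now apply the same argument to the reversed sequences $\psi_{-k}$ and
$\Ga_{1-k}^{-1}$, with $F^{-1}$ in place of $F$. Theorem~\ref{canon} and
Lemma~\ref{minor} hold for them, because their proofs use only periodicity and
Lemma~\ref{word}(b). Since $\al_{k+\ell}=-w_0\al_k$, the representation
$V_{\al_{k+\ell}}$ is dual to $V_{\al_k}$. Therefore the numerator
\[
\eta_{\al_{k+\ell}}\bigl(\Ga_k^{-1}\cdots\Ga_{k+\ell}^{-1}v_{\al_{k+\ell}}\bigr)
\]
for the reversed sequence is a constant multiple of the numerator of
$T_{k,1}$, and it is a polynomial. We conclude that $\psi_kv_\al$ is regular at
$x$ for $k<k_0$ as well.

The vectors $\psi_kv_\al$ do not depend on the choice of representatives. So
$\psi v_\al$ is regular on all of $\C$.
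\end{proof}

\end{document}
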